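\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in,letterpaper]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cV}{\mathcal{V}}

\title{A Parity Proof of Generic Global Rigidity in $\ell_p$-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\geq 4$ be even. Sugiyama and Tanigawa proved that a generic framework with $n\geq3$ vertices is globally rigid in the $\ell_p$-plane exactly when it has a coordinated stress matrix of rank $n-2$, and they conjectured the same in higher dimensions. We give a short proof that works in every dimension. In place of an inductive construction of graphs, it applies the handshake lemma to a real algebraic curve of frameworks. A separate short argument recovers the graph-theoretical characterisation in the plane.
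\end{abstract}

\medskip\noindent{\bf Keywords:} generic global rigidity, $\ell_p$-spaces, stress matrices, identifiability, real algebraic curves

\section{Introduction}

A framework is globally rigid if its edge lengths determine it up to isometry. For generic frameworks in Euclidean space this depends only on the graph. Connelly~\cite{Con} showed that a stress matrix of the largest possible rank is sufficient for global rigidity, and Gortler, Healy and Thurston~\cite{GHT} showed that it is necessary. In the plane, Jackson and Jord\'an~\cite{JJ} characterised the graphs in question.

Sugiyama and Tanigawa~\cite{ST} found the corresponding stress condition for $\ell_p$-space with $p\geq4$ even. They proved it sufficient in all dimensions and necessary in the plane. Their proof of necessity passes through graph theory. It combines three results of Dewar, Hewetson and Nixon~\cite{DHN,DHNc}: a necessary condition of Hendrickson type, an inductive construction of the graphs that satisfy it, and a theorem on frameworks with coincident points. The rank of the stress matrix is computed for two base graphs and then followed through the construction, with a limiting argument for vertex splitting.

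In this paper we prove necessity directly. If the stress condition fails, then the edge lengths can be moved along a line while a self-stress stays fixed. We choose the line so that it lifts to a real algebraic curve of frameworks on which the linear isometries act freely. Over one half of the line, the quotient of this curve is a finite graph. If the framework were globally rigid, this graph would have exactly one vertex of odd degree. The argument uses none of the three results above. It also does not depend on the dimension, so it proves Conjecture~2.9 of~\cite{ST} along with the main theorem there.

The ideas come from several sources. The plan of combining a linear space of edge lengths with a count modulo two is that of Gortler, Healy and Thurston~\cite{GHT}, and following a curve of frameworks goes back to Hendrickson~\cite{Hen}. The linear space is a classical object in the study of secant varieties; see~\cite{CC}. In the Euclidean case the frameworks with a given self-stress also form a linear space, and~\cite{GHT} computes a mapping degree on a quotient of it. For $p>2$ they form an algebraic set that may be singular. The new step is to cut this set down to a curve, whose singularities do not affect the parity. For sufficiency we follow~\cite{ST}, which builds on~\cite{CO,COV,CMNT}, but a count of transcendence degrees replaces the generalised trisecant lemma.

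Section~\ref{sec:main} states the main theorem. Sections~\ref{sec:suff} and~\ref{sec:nec} prove its two directions from standard facts of geometry alone. Section~\ref{sec:plane} is not needed for the main theorem. There we derive the remaining equivalences of~\cite[Theorem~5.8]{ST}, including the characterisation by spanning trees, again without an inductive construction.

\medskip
Throughout, $p\geq4$ is an even integer, and $G=(V,E)$ is a simple graph with $n$ vertices. Products and powers of vectors are taken entry by entry. We write $\langle u,v\rangle=\sum_iu_iv_i$, also for complex vectors, and $\perp$ refers to this bilinear form.

\section{Frameworks in $\ell_p$-space and the main theorem}\label{sec:main}

\subsection{Global rigidity and self-stresses}

A $d$-dimensional \emph{framework} $(G,x)$ consists of $G$ and a map $x:V\to\R^d$, whose coordinate functions we denote by $x_1,\dots,x_d$. It is \emph{generic} if its $dn$ coordinates are algebraically independent over $\Q$. The isometries of $\ell_p^d$ are generated by the translations and the finite group $B$ of signed permutation matrices. The framework is \emph{globally rigid} in $\ell_p^d$ if every framework $(G,y)$ with the same $\ell_p$-lengths of edges is its image under an isometry.

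A \emph{self-stress} of $(G,x)$ is a vector $\omega\in\R^E$ such that
\[
\sum_{j:\,ij\in E}\omega(ij)\,(x(i)-x(j))^{p-1}=0\qquad(i\in V).
\]
Following~\cite{ST}, its \emph{$k$-th coordinated self-stress} is $\omega^k(ij)=\omega(ij)(x_k(i)-x_k(j))^{p-2}$. The weighted Laplacian $L_{G,\omega^k}$ is the matrix of the bilinear form
\[
(u,v)\mapsto\sum_{ij\in E}\omega^k(ij)\,(u(i)-u(j))(v(i)-v(j))\qquad(u,v\in\R^V).
\]
Its kernel contains $x_k$ and the constant functions.

\begin{theorem}\label{thm:main}
Let $p\geq4$ be even, let $d\geq1$, and let $(G,x)$ be a generic $d$-dimensional framework with $n\geq3$ vertices. Then $(G,x)$ is globally rigid in $\ell_p^d$ if and only if it has a self-stress $\omega$ with $\rank L_{G,\omega^k}=n-2$ for some $k$. This condition depends only on $G$, $p$ and $d$, and when it holds, one $\omega$ serves for all $k$.
\end{theorem}

The case $d=2$ is \cite[Theorem~2.8]{ST}. If $G$ is disconnected, both conditions fail: we can translate one component, and the indicator of that component is a third independent vector in the kernel. From now on $G$ is connected and $n\geq3$.

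\subsection{The measurement map at a generic point}

Orient the edges arbitrarily and put
\[
X=\{(u(i)-u(j))_{ij\in E}:u\in\R^V\}\subseteq\R^E .
\]
This space has dimension $n-1$, and we write $X_\C$ for its complexification. We identify a framework, up to translation, with a point $x=(x_1,\dots,x_d)$ of $X^d$, so that $x(e)\in\R^d$ is the vector along the edge $e$. Such a point is \emph{generic} if its entries on a spanning tree, and hence on every forest, are algebraically independent. For $y\in X_\C^d$ define
\[
F(y)=y_1^p+\dots+y_d^p,\qquad T(y)=y_1^{p-1}X_\C+\dots+y_d^{p-1}X_\C .
\]
Thus $F$ lists the $p$-th powers of the edge lengths, and $T(y)$ is the image of the differential $dF_y$. The self-stresses of $y\in X^d$ are the real vectors $\omega\perp T(y)$. Global rigidity says that $F^{-1}(F(x))\cap X^d$ is the orbit $Bx$.

\emph{In what follows, $x\in X^d$ is generic and $z=F(x)$.} Let $S$ be the Zariski closure of $F(X_\C^d)$. We call $G$ \emph{rigid} if $dF_x$ is injective.

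\begin{lemma}\label{lem:generic}
\begin{itemize}
\item[(a)] The point $z$ is smooth on $S$, and $T(y)=T_zS$ for every $y\in X_\C^d$ with $F(y)=z$.
\item[(b)] $G$ is rigid if and only if $x$ is isolated in its real, or equivalently complex, fibre. In particular, $G$ is rigid if $(G,x)$ is globally rigid.
\item[(c)] If $y\in X_\C^d$ and $dF_y$ is injective, then the entries of $y$ are algebraic over $\Q(F(y))$.
\end{itemize}
\end{lemma}
\begin{proof}
By generic smoothness, the singular points of $S$ and the critical values of $F:X_\C^d\to S$ lie in a proper subvariety of $S$ defined over $\Q$. It does not contain $z$, and (a) follows. Since $F$ has constant rank near $x$, the fibre is locally a manifold with tangent space $\ker dF_x$. This gives (b). For (c), an isolated complex solution of a polynomial system is algebraic over the field of its coefficients.
\end{proof}

For $w\in X$ and $\omega\in\R^E$ let
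\[
K(w,\omega)=\{u\in X:\ \omega\perp w^{p-2}uX\}.
\]
If $\omega$ is a self-stress of $x$, then $x_k\in K(x_k,\omega)$ and $\rank L_{G,\omega^k}=n-1-\dim K(x_k,\omega)$.

\begin{lemma}\label{lem:gamma}
There is an integer $\gamma\geq1$, depending only on $G$, $p$ and $d$, with the following properties.
\begin{itemize}
\item[(a)] Some self-stress $\omega$ of $x$ satisfies $\dim K(x_k,\omega)=\gamma$ for all $k$.
\item[(b)] $\dim K(y_k,\eta)\geq\gamma$ for all $k$, all $y$ in a neighbourhood of $x$ in $X^d$, and all self-stresses $\eta$ of $y$.
\end{itemize}
\end{lemma}
\begin{proof}
By Cramer's rule, outside a hypersurface defined over $\Q$ the self-stresses of $y$ have a basis $\omega_1(y),\dots,\omega_m(y)$ whose entries are rational functions of $y$ over $\Q$. Let $n-1-\gamma_k$ be the rank, over the function field $\Q(y,c)$, of the $k$-th Laplacian of $\sum_jc_j\omega_j(y)$. Specialising $y$ and $c$ cannot raise the rank, and it preserves the rank if the values are algebraically independent. So (a) and (b) hold with $\gamma_k$ in place of $\gamma$, for every generic $x$. Permuting $x_1,\dots,x_d$ preserves genericity and self-stresses, so $\gamma_k$ does not depend on $k$.
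\end{proof}

To prove Theorem~\ref{thm:main}, it remains to show that $(G,x)$ is globally rigid if and only if $\gamma=1$.

\section{Identifiability and the sufficiency of the stress condition}\label{sec:suff}

\subsection{Identifiability}

The set $\cV=\{w^p:w\in X_\C\}$ is closed, because $w\mapsto w^p$ is a finite map. It is the projected $p$-Cayley-Menger variety $\overline{\pi_G(\mathcal{CM}_n^p)}$ of~\cite{ST}, and $z$ is a generic point of its $d$-secant $S$. The variety $\cV$ is \emph{$d$-identifiable} if, for every $y\in X_\C^d$ with $F(y)=z$, the list $y_1^p,\dots,y_d^p$ is a permutation of $x_1^p,\dots,x_d^p$.\footnote{In~\cite{ST} the summands may also be rescaled. This gives the same notion. If the $x_k^p$ are linearly independent, the scalars must be $1$. Otherwise $\cV$ lies in the span of $d-1$ of them, by Step~1 below, and neither form of uniqueness holds.}

The \emph{contact locus} is the closure of the set of smooth points of $\cV$ whose tangent space lies in $T(x)$. One calls $\cV$ \emph{$d$-tangentially weakly defective} if a component of this locus through some $x_k^p$ has dimension at least two. Near $x_k$, the map $w\mapsto w^p$ is a local isomorphism onto $\cV$, and the tangent space at $w^p$ is $w^{p-1}X_\C$. Hence $\cV$ is \emph{not} $d$-tangentially weakly defective exactly when
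\begin{equation}\label{eq:contact}
\text{for each $k$, every $w\in X_\C$ near $x_k$ with $w^{p-1}X_\C\subseteq T(x)$ is a multiple of $x_k$.}
\end{equation}

\begin{lemma}\label{lem:contact}
If $\gamma=1$, then \eqref{eq:contact} holds.
\end{lemma}
\begin{proof}
Take $\omega$ from Lemma~\ref{lem:gamma}(a). Every $w$ as in \eqref{eq:contact} solves the equations $\omega\perp w^{p-1}X_\C$. The derivative of this system at $x_k$ has kernel $K(x_k,\omega)\otimes\C$, of dimension one. So the solutions near $x_k$ lie on a smooth complex curve. The multiples of $x_k$ are solutions, and they fill this curve near $x_k$.
\end{proof}

The next statement is a special case of \cite[Proposition~2.4]{CO}, and Step~2 is the argument used there and in~\cite{COV,ST}.

\begin{prop}\label{prop:iden}
If \eqref{eq:contact} holds, then $\cV$ is $d$-identifiable.
\end{prop}
\begin{proof}
\emph{Step 1: the vectors $x_k^p$ are linearly independent, and $G$ is rigid.}
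Suppose that $x_d^p$, say, lies in the span of the others. Since $x_d$ is generic over $\Q(x_1,\dots,x_{d-1})$, this span contains $w^p$ for every $w\in X_\C$. By differentiation it contains every $w^{p-1}X_\C$. As the span lies in $T(x)$ and $\dim X\geq2$, this contradicts \eqref{eq:contact}.

If $y$ is near $x$ and $F(y)=z$, then $T(y)=T(x)$, so $y_k=c_kx_k$ by \eqref{eq:contact}. Linear independence gives $c_k^p=1$, and hence $c_k=1$. Thus $G$ is rigid. In particular $\binom n2\geq|E|\geq d(n-1)$, that is, $n\geq2d$.

\emph{Step 2: if $F(y)=z$, then each $y_j^p$ lies in $\spn\{x_1^p,\dots,x_d^p\}$.}
Let $y'$ be obtained from $y$ by multiplying $y_j$ by a scalar $c\neq1$ close to $1$. Then $F(y')$ is a smooth point of $S$ near $z$. The tangent space there contains $T(y')=T(y)=T(x)$, so it equals $T(x)$. Since $F$ is a submersion onto $S$ at $x$, we have $F(y')=F(x')$ for some $x'$ near $x$. Then $T(x')\subseteq T(x)$, and each $x'_k$ is a multiple of $x_k$ by \eqref{eq:contact}. Therefore $(c^p-1)y_j^p=F(x')-F(x)$ lies in the span.

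\emph{Step 3: each $y_j^p$ is a multiple of a single $x_k^p$.}
Otherwise, after renumbering, $y_j^p=\sum_{k=1}^m(c_kx_k)^p$ with $2\leq m\leq d$ and all $c_k\neq0$. Since $G$ is rigid, the $m$-dimensional measurement map has injective differential at $(c_1x_1,\dots,c_mx_m)$. By Lemma~\ref{lem:generic}(c), the entries of $x_1,\dots,x_m$ are algebraic over $\Q(y_j,c_1,\dots,c_m)$. Comparing transcendence degrees gives $m(n-1)\leq(n-1)+m$, or $(m-1)(n-2)\leq1$. This is impossible, as $n\geq2d\geq4$.

Finally, $\sum_jy_j^p=\sum_kx_k^p$ and the $x_k^p$ are linearly independent. By Step~3 the two lists agree up to order.
\end{proof}

\subsection{From identifiability to global rigidity}

\begin{lemma}\label{lem:conn}
If $\gamma=1$, or if $d\geq2$ and $\cV$ is $d$-identifiable, then $G$ is 2-connected.
\end{lemma}
\begin{proof}
A cut vertex gives a splitting $X=X'\oplus X''$ into nonzero subspaces with disjoint supports. Write $x_k=x_k'+x_k''$ accordingly. For every self-stress $\omega$, both $x_1'$ and $x_1''$ lie in $K(x_1,\omega)$, so $\gamma\geq2$. If $d\geq2$, exchanging $x_1''$ and $x_2''$ gives a second decomposition of $z$.
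\end{proof}

The following is the familiar argument for generic frameworks on a line.

\begin{lemma}\label{lem:cycle}
Let $G$ be 2-connected and $y\in X^d$. If $y(e)\in Bx(e)$ for every edge $e$, then $y\in Bx$.
\end{lemma}
\begin{proof}
Write $y(e)=g_ex(e)$ with $g_e\in B$. Orient a cycle of $G$ cyclically and let $f$ be one of its edges. Both $x(e)$ and $y(e)$ sum to zero around the cycle, so $\sum_{e\neq f}(g_e-g_f)x(e)=0$. The edges in this sum form a path, so genericity gives $g_e=g_f$. Any two edges of $G$ lie on a common cycle.
\end{proof}

\begin{prop}\label{prop:suff}
If $G$ is 2-connected and $\cV$ is $d$-identifiable, then $(G,x)$ is globally rigid. In particular, $(G,x)$ is globally rigid if $\gamma=1$.
\end{prop}
\begin{proof}
Let $y\in X^d$ satisfy $F(y)=z$. After a permutation, $y_k^p=x_k^p$ for all $k$. The entries are real, so they agree up to sign, and Lemma~\ref{lem:cycle} applies. The last assertion follows from Lemmas~\ref{lem:contact} and~\ref{lem:conn} and Proposition~\ref{prop:iden}.
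\end{proof}

\section{Necessity of the stress condition}\label{sec:nec}

In this section all spaces are real. We use three standard facts.
\begin{itemize}
\item A semialgebraic set has the same dimension as its real Zariski closure, and its image under a polynomial map is semialgebraic of no larger dimension~\cite[Section~2.8]{BCR}.
\item A compact semialgebraic set has a finite triangulation~\cite[Section~9.2]{BCR}.
\item A real algebraic set of dimension one has an even number of half-branches at each of its points~\cite[Lemma~3.3]{Mil}, \cite[Section~9.5]{BCR}.
\end{itemize}

\subsection{A linear space of edge lengths}

\begin{lemma}\label{lem:linear}
Suppose that $G$ is rigid. There are semialgebraic sets $Y_k\subseteq X$ with $x_k\in Y_k$ and $\dim Y_k\leq\gamma$, and a linear subspace $\Lambda\subseteq\R^E$ of dimension $d\gamma$, such that $F$ maps $Y_1\times\dots\times Y_d$ homeomorphically onto a neighbourhood of $z$ in $\Lambda$.
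\end{lemma}
\begin{proof}
Take $\omega$ from Lemma~\ref{lem:gamma}(a). Let $\mathcal N$ be the set of pairs $(y,\eta)\in X^d\times\R^E$ near $(x,\omega)$ such that $\eta\perp y_k^{p-1}X$ for all $k$. Since $dF_y$ is injective, these are $d(n-1)$ independent linear equations in $\eta$. So $\mathcal N$ is a manifold of dimension $|E|$. Differentiating the equations shows that, for the projection $\pi(y,\eta)=\eta$ on $\mathcal N$,
\[
\ker d\pi_{(y,\eta)}\cong K(y_1,\eta)\times\dots\times K(y_d,\eta).
\]
Each factor has dimension at least $\gamma$ by Lemma~\ref{lem:gamma}(b), and at most $\gamma$ by semicontinuity. By the constant rank theorem, after shrinking $\mathcal N$, the map $\pi$ is a submersion onto a submanifold $D\subseteq\R^E$ of codimension $d\gamma$. Its fibre $M=\{y:(y,\omega)\in\mathcal N\}$ is a manifold of dimension $d\gamma$. Put $\Lambda=(T_\omega D)^\perp$.

Since $F(y)\in T(y)$, the function $\langle\eta,F(y)\rangle$ vanishes on $\mathcal N$. For $y\in M$ and a tangent vector $(\dot y,\dot\eta)$ to $\mathcal N$ at $(y,\omega)$, we obtain
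\[
\langle\dot\eta,F(y)\rangle=-\langle\omega,dF_y(\dot y)\rangle=0 .
\]
Here $\dot\eta$ ranges over $T_\omega D$, so $F(M)\subseteq\Lambda$. As $F$ is an immersion and $\dim M=\dim\Lambda$, the map $F:M\to\Lambda$ is a local diffeomorphism.

Let $Y_k$ be the set of $w$ in a small open ball about $x_k$ with $\omega\perp w^{p-1}X$. Then $Y_1\times\dots\times Y_d$ is a small open neighbourhood of $x$ in $M$. The derivative at $x_k$ of the equations for $Y_k$ has kernel $K(x_k,\omega)$, so $\dim Y_k\leq\gamma$.
\end{proof}

\subsection{The parity argument}

\begin{prop}\label{prop:nec}
If $(G,x)$ is globally rigid, then $\gamma=1$.
\end{prop}
\begin{proof}
Suppose that $F^{-1}(z)=Bx$ and $\gamma\geq2$. Then $G$ is rigid, so we may take $Y_1,\dots,Y_d$ and $\Lambda$ from Lemma~\ref{lem:linear}. Let $Z\subseteq X$ be the real Zariski closure of $\bigcup_k(Y_k\cup-Y_k)$. Then $\dim Z\leq\gamma$, and $Z^d$ is invariant under $B$.

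\emph{The line.} Let $W$ be the set of points of $Z^d$ fixed by some nontrivial element of $B$. Each $y\in W$ has $y_i=0$ for some $i$, or $y_i=\pm y_j$ for some $i\neq j$. Hence
\[
\dim F(W)\leq\dim W\leq(d-1)\gamma\leq\dim\Lambda-2 .
\]
The cone $\{c(F(y)-z):y\in W,\ c\in\R\}$ therefore has smaller dimension than $\Lambda$. Choose a nonzero $v\in\Lambda$ outside it. Replacing $v$ by $-v$ if necessary, we may assume that $v$ has a negative entry. The line $z+\R v$ meets $F(W)$ at most in $z$. Since $B$ acts freely on $F^{-1}(z)=Bx$, it does not meet $F(W)$ at all.

\emph{The curve.} By Lemma~\ref{lem:linear}, a short open segment of this line about $z$ lifts to a semialgebraic arc $A\subseteq Y_1\times\dots\times Y_d$ through $x$. Let $C$ be the real Zariski closure of $\bigcup_{g\in B}gA$. It is a $B$-invariant algebraic set of dimension one, and
\[
C\subseteq Z^d\cap F^{-1}(z+\R v).
\]
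So $B$ acts freely on $C$. Since $F$ is injective near $x$, the sets $C$ and $A$ agree near $x$.

Define a $B$-invariant function $t$ on $C$ by $F(y)=z+t(y)v$, and let $C_+=\{y\in C:t(y)\geq0\}$. As $p$ is even, $F(y)$ has no negative entry. So $t$ is bounded on $C_+$, and hence so are $F(y)$ and $y$. Thus $C_+$ is compact.

\emph{The count.} Triangulate $C_+$ and subdivide it at the $B$-translates of the vertices. This makes $C_+$ a finite graph on which $B$ acts. The action is free on vertices. It is also free on edges, because a homeomorphism of finite order of an open interval has a fixed point. So the quotient $C_+/B$ is a finite graph, possibly with loops, in which each vertex has the same degree as its preimages.

A vertex with $t>0$ has even degree, since its degree is the number of half-branches of $C$ there. The points with $t=0$ form the single orbit $Bx$. Near $x$ the set $C_+$ is one half of the arc $A$, so $x$ is a vertex of degree one. Hence $C_+/B$ has exactly one vertex of odd degree, which is impossible.
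\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:suff} and~\ref{prop:nec}, $(G,x)$ is globally rigid if and only if $\gamma=1$. By Lemma~\ref{lem:gamma}, this is the stress condition, it can be met for all $k$ at once, and it does not depend on $x$.
\end{proof}

\section{Globally rigid graphs in the plane}\label{sec:plane}

A graph is \emph{2-tree-connected} if it has two edge-disjoint spanning trees, and \emph{redundantly} so if this remains true after any one edge is deleted. Dewar, Hewetson and Nixon~\cite{DHN} showed that every 2-connected, redundantly 2-tree-connected graph has some globally rigid generic framework in $\ell_p^2$. By Theorem~\ref{thm:main}, all of its generic frameworks are then globally rigid. We give a direct proof, which does not rely on~\cite{DHN}. It uses two classical results.

\begin{theorem}[Kitson and Power~\cite{KP}]\label{thm:KP}
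A graph is rigid in $\ell_p^2$ if and only if it is 2-tree-connected.
\end{theorem}

\begin{theorem}[Nash-Williams~\cite{NW}]\label{thm:NW}
A multigraph with $m$ vertices and $2m-2$ edges is 2-tree-connected if every set of $m'\geq1$ vertices spans at most $2m'-2$ edges.
\end{theorem}

We shall move a set of vertices that is attached to a rigid subgraph by three edges. For a single vertex, this idea appears in the Euclidean arguments of~\cite{JJS,Tan,JV}, and for normed planes in~\cite{DN,DHN}. For $u=(u_1,u_2)$, write $N(u)=u_1^p+u_2^p$.

\begin{lemma}\label{lem:three}
Let $\K\subseteq\C$ be an algebraically closed field, and let $a_1,a_2$ and $b_1,b_2$ be two bases of $\R^2$ with entries in $\K$. Let $s,t\in\R^2$, with the entries of $t$ algebraically independent over $\K$. If
\[
N(s)=N(t),\qquad N(s+b_i)=N(t+a_i)\quad(i=1,2),
\]
then there is $g\in B$ with $s=gt$, $b_1=ga_1$ and $b_2=ga_2$.
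\end{lemma}
\begin{proof}
The polynomials $N(t)$ and $N(t+a_1)$ have independent gradients, so they are algebraically independent over $\K$. They lie in $\K(s)$, and hence $s$ is algebraic over $\K(t)$. Write $t=\lambda\tau$ with $\tau=(1,\theta)$. Expand $s$ as a Puiseux series in decreasing powers of $\lambda$, with coefficients in the algebraic closure of $\K(\theta)$. Let $\sigma\lambda^m$ be its leading term, where $\sigma\neq0$.

The equation $N(s)=N(\tau)\lambda^p$ gives $m\geq1$. The coefficient of $\lambda^{m(p-1)}$ in $N(s+b_i)-N(s)$ is $p\langle b_i,\sigma^{p-1}\rangle$, which is nonzero for some $i$. Since $N(t+a_i)-N(t)$ has degree $p-1$, we get $m=1$ and
\begin{equation}\label{eq:lead}
N(\sigma)=N(\tau),\qquad\langle b_i,\sigma^{p-1}\rangle=\langle a_i,\tau^{p-1}\rangle\quad(i=1,2).
\end{equation}
Thus $\sigma_j^{p-1}=\alpha_j+\beta_j\theta^{p-1}$ for $j=1,2$, where the vectors $(\alpha_j,\beta_j)\in\K^2$ are linearly independent.

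Suppose that $\alpha_1\beta_1\neq0$. Then $\sigma_1^{p-1}$ has a simple root $\theta_0\in\K$, at which $\sigma_2^{p-1}$ does not vanish. Expand $\sigma$ as a Puiseux series in $\theta-\theta_0$. Then $\sigma_2$ is an ordinary power series, and so is $\sigma_1^p=1+\theta^p-\sigma_2^p$. But $\sigma_1^p$ has order $p/(p-1)$, which is not an integer. Hence $\alpha_1\beta_1=0$, and likewise $\alpha_2\beta_2=0$.

It follows that $\sigma=g\tau$, where $g$ is a matrix over $\K$ with one nonzero entry in each row and column. By \eqref{eq:lead}, these entries are $p$-th roots of unity and $b_i=ga_i$. So $g$ is real, and $g\in B$. After applying $g^{-1}$ to $s,b_1,b_2$, we may assume that $b_i=a_i$ and $\sigma=\tau$.

If $s\neq t$, then $s-t$ has a leading term $\delta\lambda^\mu$ with $\delta\neq0$ and $\mu<1$. Put $D_i(u)=N(u+a_i)-N(u)$. The coefficient of $\lambda^{p-2+\mu}$ in $D_i(s)-D_i(t)=0$ is $p(p-1)\langle a_i,\tau^{p-2}\delta\rangle$. It vanishes for $i=1,2$, so $\delta=0$, a contradiction.
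\end{proof}

\begin{prop}\label{prop:plane}
If $d=2$ and $G$ is 2-connected and redundantly 2-tree-connected, then $(G,x)$ is globally rigid.
\end{prop}
\begin{proof}
Let $y\in X^2$ satisfy $F(y)=z$. By Theorem~\ref{thm:KP} and Lemma~\ref{lem:generic}(c), $x$ is algebraic over $\Q(z)\subseteq\Q(y)$, so $y$ is generic too. Call an edge $e$ \emph{matched} if $y(e)\in Bx(e)$. Consider partitions of $V$ in which each part is connected by matched edges and has either one or at least four vertices. The partition into single vertices is one of them. Let $\mathcal P$ be one with as few parts as possible. We claim that $|\mathcal P|=1$.

Suppose not. By redundant 2-tree-connectivity, at least $2|\mathcal P|-1$ edges join distinct parts. Choose a minimal nonempty $\mathcal Q\subseteq\mathcal P$ with at least $2|\mathcal Q|-1$ edges joining distinct members. Keep exactly $2|\mathcal Q|-1$ of these edges to form a multigraph $H$ on $\mathcal Q$. By minimality, all degrees in $H$ are at least three. Their average is less than four, so some part $U\in\mathcal Q$ has degree three. By minimality and Theorem~\ref{thm:NW}, $H-U$ is 2-tree-connected.

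Let $W$ be the union of the parts in $\mathcal Q\setminus\{U\}$. Let $G'$ be the graph on $W$ formed by the edges of $H-U$ and a complete graph on each part. Complete graphs with one or at least four vertices are 2-tree-connected. So $G'$ is 2-tree-connected, and hence rigid.

Let $\K$ be the algebraic closure of the field generated by the entries of $x(i)-x(j)$, where $i,j$ are both in $U$ or both in $W$. If $i,j$ lie in the same member of $\mathcal Q$, a path of matched edges shows that $y(i)-y(j)\in\K^2$. So all edge lengths of $(G',y)$ lie in $\K$. Since $y$ is generic and $G'$ is rigid, Lemma~\ref{lem:generic}(c) gives $y(i)-y(j)\in\K^2$ for all $i,j\in W$.

Orient the three edges of $H$ at $U$ from $U$ to $W$. Denote their vectors by $t,t+a_1,t+a_2$ in $x$, and by $s,s+b_1,s+b_2$ in $y$. Then $a_i,b_i\in\K^2$, and the entries of $t$ are algebraically independent over $\K$. The three edges form a forest, since $G$ is simple and they all join $U$ to $W$. So $a_1,a_2$ and $b_1,b_2$ are bases by genericity. By Lemma~\ref{lem:three}, all three edges are matched. They have at least four endpoints, so merging the parts they meet contradicts the choice of $\mathcal P$. This proves the claim.

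Thus there is a spanning tree whose edges $f$ satisfy $y(f)=g_fx(f)$ with $g_f\in B$. Let $e$ be any edge of $G$, and orient the tree path $P$ between its ends consistently. Then
\[
N\Big(\sum_{f\in P}g_fx(f)\Big)=N\Big(\sum_{f\in P}x(f)\Big).
\]
By genericity this is a polynomial identity in the vectors $x(f)$. Substituting $u$ and $-u$ for two of them, and $0$ for the rest, gives $N(g_fu-g_{f'}u)=0$ for all $u\in\R^2$. So $g_f$ is constant on $P$, and $e$ is matched. Lemma~\ref{lem:cycle} now gives $y\in Bx$.
\end{proof}

We can now collect all the equivalences. The case $d=2$ is \cite[Theorem~5.8]{ST}.

\begin{theorem}\label{thm:all}
Let $p\geq4$ be even, let $d\geq2$, and let $G$ be a connected graph with $n\geq3$ vertices. The following are equivalent.
\begin{itemize}
\item[(i)] Some, or equivalently every, generic framework $(G,x)$ is globally rigid in $\ell_p^d$.
\item[(ii)] $\cV$ is $d$-identifiable.
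\item[(iii)] $\cV$ is not $d$-tangentially weakly defective.
\item[(iv)] A generic framework $(G,x)$ has a self-stress $\omega$ with $\rank L_{G,\omega^k}=n-2$ for all $k$.
\end{itemize}
For $d=2$, they are also equivalent to the following.
\begin{itemize}
\item[(v)] $G$ is 2-connected and redundantly 2-tree-connected.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} gives (i)$\Leftrightarrow$(iv). Lemma~\ref{lem:contact} and Proposition~\ref{prop:iden} give (iv)$\Rightarrow$(iii)$\Rightarrow$(ii). Lemma~\ref{lem:conn} and Proposition~\ref{prop:suff} give (ii)$\Rightarrow$(i). For $d=2$, Proposition~\ref{prop:plane} gives (v)$\Rightarrow$(i).

Finally, assume (i)--(iv). Then $G$ is rigid and 2-connected. Suppose that $G-e$ is not rigid for some edge $e$. Deleting the row of $e$ then lowers the rank of $dF_x$, so every self-stress vanishes on $e$. Hence $G-e$ also satisfies (iv). By Theorem~\ref{thm:main} it is globally rigid, and so rigid, a contradiction. For $d=2$, Theorem~\ref{thm:KP} now gives (v).
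\end{proof}

Theorem~\ref{thm:all} proves the equivalence of the first four conditions in \cite[Conjecture~5.9]{ST}. We do not settle its combinatorial part, which asks for $d\geq3$ whether they hold for every 2-connected graph that has $d$ edge-disjoint spanning trees after any one edge is deleted. The case of odd $p$ is also outside the scope of our argument, since the $p$-th powers of the edge lengths are then not polynomials.

\end{document}
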